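\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact current fluctuations with any dynamical exponent\\ in nested single-file automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the full counting statistics of charge transfer, at all times, in a family of deterministic and reversible Yang--Baxter automata built from nested single files. The first member is the charged hard-core gas, which has dynamical exponent $z=2$ and an M-Wright current distribution of index $1/4$. With $k$ binary layers we obtain $z=2^k$ and the M-Wright distribution of index $1/(2z)$. Six states per site thus suffice for subdiffusion, with current fluctuations of order $t^{1/8}$. Allowing one layer to have countably many colours yields every real exponent $z>1$. In all cases we prove convergence of the rescaled distribution and of every cumulant, and we find the dynamical free energy in closed form. A charge bias produces a dynamical critical point of order $2^k+1$. The limit theorem extends to a finite-alphabet automaton with exponentially decaying interactions, whose exponent is tuned by the densities, and to nearest-neighbour quantum spin chains.
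\end{abstract}

\maketitle

{\bf Introduction.}---Two pieces of data describe the typical charge $J(t)$ that crosses a point of a one-dimensional system in equilibrium. One is the dynamical exponent $z$, defined by the growth $t^{1/z}$ of the variance. The other is the limit law of $J(t)/t^{1/(2z)}$. Which exponents and laws can emerge from local, deterministic and reversible equations of motion?

Krajnik, Schmidt, Pasquier, Ilievski and Prosen~\cite{KSPIP} computed the full counting statistics (FCS) of the three-state hard-core automaton of Ref.~\cite{MKP}. They found $z=2$ together with a non-Gaussian law, the M-Wright distribution of index $1/4$. The mechanism is the dressing of a particle current by a frozen pattern of charges, which doubles the exponent~\cite{Universal,Feldmeier}. The same exponent and law have since been derived microscopically for the quantum $t$--$0$ model~\cite{Fujimoto}, impenetrable multicomponent systems~\cite{Moca} and the folded XXZ chain~\cite{Ishiyama}, and hydrodynamically for the easy-axis XXZ chain~\cite{GMVK,YKBI}. Random crossings interpolate between this law and a Gaussian~\cite{KKBP}. In the stochastic XNOR process the predicted scale is $t^{1/8}$, but the index is again $1/4$~\cite{GMVK,Pozsgay}.

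Much less is known about other exponents. Klobas and Prosen asked for an exactly solvable reversible automaton with anomalous transport~\cite{KP}. A numerical survey of three-state rules found sub- and superdiffusion, while its Yang--Baxter rules were ballistic or diffusive~\cite{Sharipov}. We know of no published exact finite-time FCS for a deterministic automaton with a finite exponent other than $1$ or $2$.

In this letter we give such a solution for every $z>1$. We build on the dressing of Refs.~\cite{KSPIP,Universal} and add two ingredients. The first is a two-site rule in which the contents of one single file drive the next, so that dressing can be repeated without losing locality or integrability. The second is a layer with many colours, which multiplies the exponent by any chosen factor between $1$ and $2$. All statements are proved in the Supplemental Material.

{\bf Counting statistics and causality.}---We consider brickwork circuits on $\mathbb Z$. At half step $\tau=0,1,\dots$, a gate $\Phi$ acts on all pairs $(\ell,\ell+1)$ with $\ell+\tau$ odd. Let $J(t)$ be the net charge carried from site $0$ to site $1$ in $2t$ half steps. Its moment generating function, cumulants $c_n$ and dynamical free energy are
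\begin{gather}
G(\lambda|t)=\E\, e^{\lambda J(t)}=\exp\sum_{n\ge1}c_n(t)\frac{\lambda^n}{n!},\\
F(\lambda)=\lim_{t\to\infty}t^{-1}\log G(\lambda|t).
\end{gather}
For a bounded on-site charge in a stationary product state, the light cone forces $c_2(t)=O(t)$. The allowed range of exponents is therefore $z\ge1$.

{\bf Nested single-file automaton.}---Each site carries a string $(s^1,\dots,s^{k+1})$, where $k\geq1$. The first $k$ letters are \emph{colours}, and the last is the charge, $s^{k+1}=q\in\{0,\pm1\}$. The $j$th letters of all sites form \emph{layer} $j$. On two neighbouring strings $s$ and $\tilde s$, the gate acts by the rule
\begin{equation}
\text{exchange letter $j$}\iff s^i\ne\tilde s^i\ \text{ for all } i<j .
\label{rule}
\end{equation}
The first layer is always exchanged and moves freely. Layer $j+1$ is exchanged exactly when layer $j$ changes. Hence the letters of layer $j+1$ that sit on a given colour of layer $j$ keep their order: they form a single file. The gate is a reflection-symmetric involution and obeys the Yang--Baxter equation
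\begin{equation}
\Phi_{12}\Phi_{23}\Phi_{12}=\Phi_{23}\Phi_{12}\Phi_{23}.
\label{YB}
\end{equation}
The circuit thus belongs to the superintegrable class of Ref.~\cite{GP}. For $k=1$ it is of XXC type~\cite{Maassarani,GP}.

We draw all colours independently, with law $p_j$ in layer $j$. A layer is of one of two kinds, and has an index $a_j$.
\begin{itemize}
\item A \emph{finite} layer has finitely many colours, at least two, all of positive probability. We set $a_j=1/2$.
\item A \emph{Zipf} layer has colours $c=1,2,\dots$, with $c^{1/a_j}p_j(c)\to A_j>0$ and $1/2<a_j<1$. Its entropy per site is finite.
\end{itemize}
A charged site independently receives $q=\pm1$ with probability $(1\pm b)/2$, where $0\le b<1$. We treat two ways of placing the charges, each with an associated random variable $\xi$.
\begin{itemize}
\item[(F)] Every site is charged. Here $\xi$ is the difference of two independent charges.
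\item[(V)] Layer $k$ is binary. Its colour $\bullet$ is charged and its colour $\emptyset$ has $q=0$. Here $\xi$ is one charge.
\end{itemize}
Write $\sigma^2=\operatorname{Var}\xi$ and $\mu(\lambda)=\E e^{\lambda\xi}$, so that
\begin{equation}
\mu(\lambda)=\begin{cases}\cosh^2\lambda-b^2\sinh^2\lambda & \text{(F)},\\ \cosh\lambda+b\sinh\lambda & \text{(V)}.\end{cases}
\end{equation}
All these product states are stationary. We call a state \emph{neutral} if $\E\xi=0$, which covers (F) for every $b$ and (V) for $b=0$. Case (V) with $k=1$ is the model of Ref.~\cite{KSPIP}.

{\bf Exact solution.}---Take two independent samples of size $n$ from $p_j$, with colour histograms $l$ and $r$. The number of unmatched items in either sample is
\begin{equation}
D_j(n)=\tfrac12\sum_c|l_c-r_c| .
\end{equation}
Its law $K_j(m|n)=\mathbb P(D_j(n)=m)$ is
\begin{equation}
K_j(m|n)=\sum_{\|l-r\|_1=2m}(n!)^2\prod_c\frac{p_j(c)^{l_c+r_c}}{l_c!\,r_c!},
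\end{equation}
where $l$ and $r$ each have total $n$. Let $N_0=t,N_1,\dots,N_k$ be the Markov chain with steps $K_1,\dots,K_k$. For every $t$ we have the identity in law
\begin{equation}
J(t)\overset{d}{=}\varepsilon\,(\xi_1+\dots+\xi_{N_k}).
\label{rep}
\end{equation}
Here $\varepsilon$ is a fair sign, the $\xi_i$ are copies of $\xi$, and all of these are independent of each other and of the chain. The reason is that when $N_j$ colours of layer $j$ fail to cancel across the cut, exactly $N_j$ letters of the next layer cross in each direction. Equivalently, with $n_0=t$,
\begin{equation}
G(\lambda|t)=\!\sum_{n_1,\dots,n_k}\!\frac{\mu(\lambda)^{n_k}+\mu(-\lambda)^{n_k}}{2}\prod_{j=1}^kK_j(n_j|n_{j-1}).
\label{MGF}
\end{equation}
For $k=1$ and (V), this is the double binomial sum of Ref.~\cite{KSPIP}.

{\bf Typical fluctuations.}---Each layer contributes an independent amplitude $V_j$, the limit in law of $D_j(n)/n^{a_j}$. For a finite layer,
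\begin{equation}
V_j=\tfrac12\sum_c|Y_c|,
\label{Vfin}
\end{equation}
where $Y$ is a centred Gaussian vector with covariance $2p_j(c)[\delta_{cc'}-p_j(c')]$. For a Zipf layer the amplitude is deterministic,
\begin{equation}
V_j=\frac{4^{a_j-1}A_j^{a_j}\,\Gamma(1-a_j)\Gamma(a_j-\frac12)}{\sqrt\pi\,\Gamma(a_j)} .
\label{Vzipf}
\end{equation}
Define
\begin{equation}
z=\frac1{a_1a_2\cdots a_k},\qquad \Lambda=\prod_{j=1}^kV_j^{\,a_{j+1}\cdots a_k}.
\label{zL}
\end{equation}
Our main result is that \emph{in every neutral state}
\begin{equation}
\lim_{t\to\infty}G\big(\eta\,t^{-1/(2z)}\big|\,t\big)=\E\,e^{\sigma^2\eta^2\Lambda/2},
\label{main}
\end{equation}
\emph{locally uniformly in $\eta\in\mathbb C$.} Thus $J(t)/t^{1/(2z)}$ converges in law to $\sigma\sqrt\Lambda\,Z$, with $Z$ an independent standard Gaussian. Each $c_n(t)/t^{n/(2z)}$ converges to the corresponding cumulant. In particular $c_2(t)/t^{1/z}\to\sigma^2\E\Lambda\in(0,\infty)$.

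\emph{Every real $z>1$ occurs.} Choose $m\geq0$ with $2^m<z\le2^{m+1}$. Take a first layer of index $a_1=2^m/z$, followed by $m$ binary layers, with charges of type (F). The endpoint $z=1$ is the familiar biased case. Indeed, in (V) with $b>0$ one has $J(t)/t^{1/z}\to b\,\varepsilon\Lambda$, so the bias halves the exponent.

Suppose now that all layers are binary, with fillings $\rho_j$, and put
\begin{equation}
\varDelta_j^2=\rho_j(1-\rho_j),\quad \varDelta_*=\prod_j\varDelta_j^{2^{j-k}},\quad \kappa^2=\frac{\sigma^2\varDelta_*}{2}.
\label{const}
\end{equation}
Then $z=2^k$, and the limiting density is
\begin{equation}
\mathcal P_{\rm typ}(y)=\frac1{2\kappa}\,M_{1/(2z)}\!\left(\frac{|y|}{\kappa}\right),
\label{MW}
\end{equation}
where $M_\nu(x)=\sum_{n\ge0}(-x)^n/[n!\,\Gamma(1-\nu-\nu n)]$ is the M-Wright function~\cite{Mainardi}. The right side of Eq.~\eqref{main} becomes the Mittag-Leffler function $E_{1/z}(\kappa^2\eta^2)$, and
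\begin{equation}
\frac{c_2(t)}{t^{1/z}}\to\frac{2\kappa^2}{\Gamma(1+\frac1z)},\qquad
\frac{\E J^4}{(\E J^2)^2}\to\frac{6\,\Gamma(1+\frac1z)^2}{\Gamma(1+\frac2z)} .
\label{kurt}
\end{equation}
The Lee--Yang zeros of $G$ nearest to the origin approach it as $t^{-1/(2z)}$. At $k=1$ we recover the distribution of Ref.~\cite{KSPIP}, and each further layer gives a new one. For instance, (V) with $k=2$ has six states per site, $z=4$ and index $1/8$. These laws are those of repeatedly iterated Brownian motion~\cite{OB}, here generated by a deterministic dynamics.

In general, the exponent does not determine the law. Zipf layers alone give a Gaussian, whatever the value of $z$. One Zipf layer followed by $m$ binary layers gives the M-Wright index $2^{-m-1}$ throughout $2^m<z<2^{m+1}$.

{\bf Spreading of charge.}---The same exponent governs the dynamical structure factor. Take a state of type (F) whose last layer is binary and half filled, which allows any $z\geq2$. Then
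\begin{equation}
S(x,t)=\frac{\langle q_x(t)\,q_0(0)\rangle^c}{1-b^2}
\end{equation}
is a probability distribution in $x$. On the scale $x\sim t^{1/z}$ it converges weakly to the law of $2\varepsilon\Lambda$. If all layers are binary, the limiting density of $y=x/t^{1/z}$ is
\begin{equation}
\frac1{4\varDelta_*}\,M_{1/z}\!\left(\frac{|y|}{2\varDelta_*}\right).
\label{SF}
\end{equation}
This is the scaling form of the Green function of the time-fractional diffusion equation $\partial_t^{2/z}u=4\varDelta_*^2\,\partial_x^2u$, with a Caputo derivative~\cite{Mainardi}.

{\bf Large and moderate deviations.}---For an arbitrary layer let $\varDelta_j^2=\sup_{S}p_j(S)[1-p_j(S)]$, where $S$ runs over sets of colours. Define $\varDelta_*$ and $\kappa$ from these as in Eq.~\eqref{const}, and let
\begin{equation}
f_j(\theta)=\log\big[1+2\varDelta_j^2(\cosh\theta-1)\big].
\end{equation}
In every state, neutral or not, the free energy is a composition of these Levitov--Lesovik functions~\cite{LL},
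\begin{equation}
F(\lambda)=f_1\circ f_2\circ\dots\circ f_k\big(\log\mu(|\lambda|)\big),\qquad\lambda\in\mathbb R .
\label{F}
\end{equation}
It is differentiable, so $J(t)/t$ obeys a large deviation principle with speed $t$ and rate function $\sup_\lambda[\lambda y-F(\lambda)]$. Notably, $F$ does not involve the indices $a_j$ that fix the typical scale.

In (V) with $b>0$, the expansion at the origin is
\begin{equation}
F(\lambda)=(\varDelta_*b\lambda)^{2^k}\Big[1+\frac{2^{k-1}\sigma^2}{b}|\lambda|+O(\lambda^2)\Big].
\label{crit}
\end{equation}
The derivative of order $2^k+1$ jumps. The third-order critical point of Ref.~\cite{KSPIP} is therefore the first of an infinite sequence.

If all layers are finite, then $\log G(\lambda|t)-tF(\lambda)$ is bounded uniformly in $t$ and real $\lambda$. This settles all intermediate scales. In a neutral state and for $1/(2z)<\zeta<1$, the variable $J(t)/t^\zeta$ obeys a large deviation principle with speed $t^v$ and rate function $I$, where
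\begin{equation}
v=\frac{2z\zeta-1}{2z-1},\qquad I(y)=(2z-1)\left(\frac{|y|}{2z\kappa}\right)^{\frac{2z}{2z-1}} .
\label{MD}
\end{equation}

{\bf Tunable exponents from three letters.}---The power law of a Zipf layer need not be put in by hand, since random words generate it~\cite{Miller}. Let the first layer have letters $0,1,2$ with probabilities $u_0,u_1,u_2>0$. Give each letter $0$ a \emph{tag}: the word that moves ahead of it, on its sublattice, up to the next $0$. All other letters share one blank tag. In rule~\eqref{rule}, compare the tags in place of the first letters.

The resulting automaton is deterministic and reversible, and the product states remain stationary. The distance that a gate must read has an exponential tail. Define $a$ by
\begin{equation}
u_1^{\,a}+u_2^{\,a}=1 .
\label{words}
\end{equation}
If $a>1/2$ and $\log u_1/\log u_2$ is irrational, then Eq.~\eqref{main} holds with $a_1=a$ and a constant $V_1>0$. Every $a\in(1/2,1)$ arises in this way. With this mild relaxation of locality, finite alphabets thus realize every $z>1$.

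{\bf Quantum chains.}---Let the first layer be binary, regard $\Phi$ as a permutation matrix, and define
\begin{equation}
H=\sum_\ell\Phi_{\ell,\ell+1}\,\mathbf 1\big[s^1_\ell\ne s^1_{\ell+1}\big].
\label{H}
\end{equation}
For $k=1$ and (V) this is the $t$--$0$ model. Start from any of the above states as a diagonal density matrix. Define $J(t)$ by measuring the charge of the right half at times $0$ and $t$, in the limit of an infinite chain.

Equations~\eqref{rep} and \eqref{MGF} remain exact, with $N_1$ now the absolute particle transfer of the XX chain. Equations~\eqref{main}, \eqref{MW} and \eqref{kurt} hold with $t$ replaced by $2t/\pi$ in the scale factors. A translation-invariant nearest-neighbour Hamiltonian with $k+1$ qubits per site therefore has $z=2^k$ and M-Wright index $2^{-k-1}$ at infinite temperature.

{\bf Conclusion.}---We have solved the FCS of a family of integrable automata whose first member is the charged hard-core gas. The solution shows that (I) deterministic, reversible Yang--Baxter dynamics in a product state can have any dynamical exponent allowed by causality; (II) finite alphabets already give subdiffusion with arbitrarily large $z=2^k$, with a new non-Gaussian law for each $k$; (III) the free energy is explicit and has critical points of arbitrarily high order; and (IV) the same hierarchy occurs in quantum spin chains without disorder.

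Some questions remain. Our exponents other than $2^k$ need either countably many colours or interactions with an exponential tail. We do not know whether a solvable two-site gate on a finite alphabet can produce all of them. The hierarchy also rests on exact pattern conservation, and we have not treated the crossover caused by rare violations of it. Finally, it would be interesting to know whether the exponent $z=3$ seen in Ref.~\cite{Sharipov} comes from a hidden single file driven by a mode with $z=3/2$.

\clearpage
\onecolumngrid
\begin{center}
{\Large\bf Supplemental Material}
\end{center}

\section{Structure of the automaton}

\subsection{Conserved patterns}

Consider the open chain $-L<\ell\le L$, omitting gates that extend beyond it. For $L>4t$, the boundaries affect neither the transfer across the bond $(0,1)$ nor the motion of the charge that starts at site $0$, during $2t$ half steps.

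For a colour $c$ of layer $j\le k$, let $w^j_c$ be the word obtained by reading layer $j+1$ from left to right on the sites where layer $j$ shows $c$. By rule~\eqref{rule}, a gate exchanges letter $j+1$ if and only if it exchanges letter $j$ and the two letters $j$ differ. So either layers $j$ and $j+1$ are both unchanged, or two adjacent sites with different colours in layer $j$ exchange both letters. Neither case alters any $w^j_c$. Conversely, layer $j$ and the words $w^j_c$ determine layer $j+1$. We conclude:
\begin{quote}
(P) All words $w^j_c$ are conserved, and a configuration is determined by these words and its first layer.
\end{quote}

The gate does not change the set of letters in which two sites differ, so $\Phi^2=1$. On three sites, both sides of Eq.~\eqref{YB} reverse the first layer and conserve all words. They are equal by (P).

\subsection{Stationarity and the causality bound}

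A gate permutes the two letters of each layer, and it permutes the two pairs $(s^k,q)$. It is thus a bijection that preserves the product weight of two sites. Hence the states (F) and (V) are invariant under each half step.

Now take any charge-conserving brickwork circuit in a homogeneous stationary product state, with on-site charge variance $\chi$. The transfers across the bonds $(0,1)$ and $(4t,4t+1)$ depend on disjoint sets of initial sites. They are therefore independent, with the same law. Their difference is the change of the total charge on the $4t$ sites between the bonds. That total has variance $4t\chi$ at both times, so $2c_2(t)\le16\chi t$.

\section{Exact counting statistics}
\label{sec:exact}

Let $J^j_c$ be the net number of letters $c$ of layer $j$ that have entered the half $\ell>0$. The number of sites in that half is fixed, so $\sum_cJ^j_c=0$. Put
\begin{equation}
N_j=\tfrac12\sum_c|J^j_c|=\sum_c(J^j_c)_+=\sum_c(-J^j_c)_+ .
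\end{equation}

First-layer letters move at unit speed, to the right if they start on odd sites and to the left otherwise. Those that cross start at $-1,-3,\dots,-2t+1$ and at $2,4,\dots,2t$. Hence $J^1=l-r$, for independent histograms $l,r$ of size $t$ drawn from $p_1$.

Next condition on the initial layers $1,\dots,j$. They evolve autonomously, so this fixes $J^j$. The bond $(0,1)$ splits each word $w^j_c$ into a left and a right part. By (P), the only net change is that the splitting point moves. If $J^j_c>0$, the last $J^j_c$ letters of the left part pass to the right. If $J^j_c<0$, the first $|J^j_c|$ letters of the right part pass to the left.

In total, $N_j$ letters of layer $j+1$ pass in each direction. They start from $2N_j$ distinct sites, and these sites are fixed by the conditioning. For $j<k$ the letters are therefore independent with law $p_{j+1}$. Thus
\begin{equation}
J^{j+1}=l-r,\qquad l,r\ \text{ independent histograms of size $N_j$ drawn from }p_{j+1}.
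\label{step}
\end{equation}
This conditional law depends only on $N_j$. So $(N_j)$ is the Markov chain with steps $K_j$.

For $j=k$ the crossing letters are charges. In case (F), $J$ is a sum of $N_k$ independent differences of two charges. This sum is symmetric, so we may multiply it by a fair sign. In case (V), only the file on the colour $\bullet$ is charged, and $N_k=|J^k_\bullet|$. Then $J$ is $\operatorname{sgn}J^k_\bullet$ times a sum of $N_k$ independent charges. The symmetry $l\leftrightarrow r$ makes this sign fair given $N_k>0$. This proves Eqs.~\eqref{rep} and \eqref{MGF}.

Beyond the first layer we used only two facts. One is (P). The other is that, given the initial and final first layer, the higher initial layers have their equilibrium law. Sections~\ref{sec:words} and \ref{sec:quantum} rely on this observation.

\section{Long-time asymptotics}

\subsection{A single layer}

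Drop the layer index. We show that, for some constant $C$,
\begin{equation}
\E\,e^{\theta D(n)}\le\exp\!\big(C\theta n^a+\theta^2n/4\big)\quad(\theta\ge0),\qquad\quad D(n)/n^a\to V\ \text{ in law}.
\label{one}
\end{equation}
Let $g(n,p)=\E|B-B'|$, for independent binomial variables with parameters $(n,p)$. The first two moments give
\begin{equation}
\E D(n)=\tfrac12\sum_cg(n,p(c)),\qquad g(n,p)\le\min\big(2np,\sqrt{2np}\,\big).
\end{equation}
For a finite layer this yields $\E D(n)\le C\sqrt n$, and the multivariate central limit theorem gives Eq.~\eqref{Vfin}.

For a Zipf layer we rescale the colour index, as in Karlin's occupancy problem~\cite{Karlin}:
\begin{equation}
n^{-a}\,\E D(n)=\frac12\int_0^\infty g\big(n,p(\lceil n^ax\rceil)\big)\,\dd x .
\end{equation}
Here $np(\lceil n^ax\rceil)$ tends to $Ax^{-1/a}$ and is bounded by a constant times $x^{-1/a}$. The integrand is thus dominated by a constant times $\min(x^{-1/a},x^{-1/(2a)})$. This is integrable because $1/2<a<1$. In particular, $\E D(n)\le Cn^a$.

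The binomials converge to Poisson variables, with bounded second moments. So the integrand tends to $h(Ax^{-1/a})$, where $h(y)$ is the mean absolute difference of two independent Poisson variables of mean $y$. Fej\'er's identity $|m|=\pi^{-1}\int_0^\pi\frac{1-\cos m\phi}{1-\cos\phi}\dd\phi$ gives
\begin{equation}
h(y)=\frac1\pi\int_0^\pi\frac{1-e^{-2y(1-\cos\phi)}}{1-\cos\phi}\,\dd\phi .
\end{equation}
Using $a\int_0^\infty(1-e^{-sy})y^{-a-1}\dd y=\Gamma(1-a)s^a$, we obtain
\begin{equation}
\lim_{n\to\infty}\frac{\E D(n)}{n^a}=\frac{aA^a}{2}\int_0^\infty\frac{h(y)}{y^{a+1}}\,\dd y
=\frac{4^{a-1}A^a\,\Gamma(1-a)}{\pi}\int_0^\pi\sin^{2a-2}(\phi/2)\,\dd\phi .
\end{equation}
The last integral equals $\sqrt\pi\,\Gamma(a-\frac12)/\Gamma(a)$, so the limit is the constant in Eq.~\eqref{Vzipf}.

For either kind of layer, $D(n)$ is a function of $2n$ independent colours, and changing one of them changes $D(n)$ by at most $1$. The bounded-difference inequality~\cite{McD} then states that $\E e^{\theta(D-\E D)}\le e^{n\theta^2/4}$ for all real $\theta$. This proves the first part of Eq.~\eqref{one}. It also shows that $D-\E D$ is of order $\sqrt n$, which is negligible against $n^a$ in a Zipf layer. This proves the second part.

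\subsection{Iteration over layers}
\label{sec:iter}

Let $t_j=t^{a_1\cdots a_j}$, $\Lambda_0=1$ and $\Lambda_j=V_j\Lambda_{j-1}^{a_j}$. Each $\Lambda_j$ is almost surely positive, and $\Lambda_k=\Lambda$. We prove by induction:
\begin{quote}
(H$_j$) $\;N_j/t_j\to\Lambda_j$ in law, and $\sup_{t\ge1}\E\,e^{\theta N_j/t_j}<\infty$ for every $\theta>0$.
\end{quote}
The case $j=0$ is trivial. Assume (H$_{j-1}$), and write $a=a_j$ and $X=N_{j-1}/t_{j-1}$.

Since $\Lambda_{j-1}>0$, we have $N_{j-1}\to\infty$ in probability. By Eq.~\eqref{one} and the Markov property, the pair $(X,\,N_j/N_{j-1}^a)$ converges in law to the independent pair $(\Lambda_{j-1},V_j)$. Therefore $N_j/t_j=X^a\,N_j/N_{j-1}^a\to\Lambda_j$.

Next, $t_j^2\ge t_{j-1}$ because $a\ge1/2$, and $X^a\le1+X$. Equation~\eqref{one} then gives
\begin{equation}
\E\big[e^{\theta N_j/t_j}\,\big|\,N_{j-1}\big]\le\exp\!\big[C\theta+(C\theta+\theta^2/4)X\big].
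\end{equation}
The mean of the right side is bounded by (H$_{j-1}$). This proves (H$_j$).

In a neutral state, apply the central limit theorem to Eq.~\eqref{rep} conditionally on $N_k$. It gives $J/\sqrt{t_k}\to\sigma\sqrt\Lambda\,Z$ in law. As $\xi$ is centred and $|\xi|\le2$, Hoeffding's lemma gives $\mu(\lambda)\le e^{2\lambda^2}$ for real $\lambda$. Hence
\begin{equation}
G\big(\eta/\sqrt{t_k}\,\big|\,t\big)\le\E\,e^{2\eta^2N_k/t_k}\qquad(\eta\in\mathbb R),
\end{equation}
which is bounded in $t$ by (H$_k$). So $e^{\eta J/\sqrt{t_k}}$ is uniformly integrable for every complex $\eta$, and the entire functions on the left of Eq.~\eqref{main} converge pointwise. They are locally bounded, so by Vitali's theorem they converge locally uniformly, together with all derivatives. This proves Eq.~\eqref{main} and the convergence of the cumulants.

In (V) with $b>0$, the law of large numbers gives $J/t_k\to b\,\varepsilon\Lambda$. The moments converge too, since $|J|\le N_k$.

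\subsection{Binary layers}

For $0<\nu<1$, the function $M_\nu$ is a probability density on $(0,\infty)$. A variable $W_\nu$ with this density satisfies~\cite{Mainardi}
\begin{equation}
\E\,W_\nu^{\,s}=\frac{\Gamma(1+s)}{\Gamma(1+\nu s)}\quad(s\ge0),\qquad
\E\,e^{xW_\nu}=E_\nu(x)=\sum_{n\ge0}\frac{x^n}{\Gamma(1+\nu n)},\qquad
W_{1/2}\overset d=\sqrt2\,|Z| .
\end{equation}
These moments determine the law. Multiplying them shows that $W_{1/2}\sqrt{W_\nu}\overset d=W_{\nu/2}$ for independent factors.

A binary layer has $V_j\overset d=\varDelta_jW_{1/2}$. By induction, $\Lambda\overset d=\varDelta_*W_{1/z}$ with $z=2^k$. One more application gives $\sigma\sqrt\Lambda\,|Z|\overset d=\kappa\,W_{1/(2z)}$. Equations~\eqref{MW} and \eqref{kurt} follow. A Zipf layer in first position contributes only a constant factor to $\Lambda$, which gives the M-Wright index stated for that case.

The entire function $E_{1/z}(\kappa^2\eta^2)$ has finite order and generates a non-Gaussian law. If it had no zeros, it would be the exponential of a polynomial by Hadamard's theorem, contradicting Marcinkiewicz's theorem. By Eq.~\eqref{main} and Hurwitz's theorem, the smallest modulus of a zero of $G$, multiplied by $t^{1/(2z)}$, thus has a finite positive limit.

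\subsection{Structure factor}

In case (F), the charges are independent of the colours, and the colours alone decide how the charges move. So $S(x,t)$ is the probability that the charge starting at site $0$ ends at $X_t=x$.

Let $c=s^k_0$ be the initial colour of that site in layer $k$. The tagged charge is the last letter in the left part of $w^k_c$. If $J^k_c>0$, it ends on the $J^k_c$-th site of colour $c$ to the right of the cut. Otherwise it ends on the $(|J^k_c|+1)$-th such site to the left.

By stationarity, layer $k$ consists of independent fair bits at the final time. Let $y_n$ be the distance from the cut to the $n$th site of a given colour on a given side. For each $\delta>0$, the variable $\sup_n(|y_n-2n|-\delta n)$ is almost surely finite by the strong law, and its law does not depend on $t$. Since $|J^k_c|/t_k=N_k/t_k$ is tight, $(X_t-2J^k_c)/t_k\to0$ in probability.

Given the lower layers, $J^k$ is a signed count of distinct initial letters of layer $k$. Replacing $s^k_0$ by an independent copy thus changes each component by at most $1$, and makes $J^k$ independent of $c$. Each component is symmetric with modulus $N_k$. Hence $X_t/t_k\to2\varepsilon\Lambda$, and $\Lambda\overset d=\varDelta_*W_{1/z}$ gives Eq.~\eqref{SF}.

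\subsection{Free energy and rate functions}

Again drop the layer index, and let $\theta\ge0$. Since $l$ and $r$ have equal totals, $D(n)=\max_S[l(S)-r(S)]$, where $S$ runs over sets of colours. For fixed $S$,
\begin{equation}
\E\,e^{\theta[l(S)-r(S)]}=\big[1+2p(S)(1-p(S))(\cosh\theta-1)\big]^n .
\end{equation}
A maximum of exponentials lies between any one term and their sum. For a layer with $d$ colours this gives
\begin{equation}
e^{nf(\theta)}\le\E\,e^{\theta D(n)}\le2^d\,e^{nf(\theta)} .
\label{sandwich}
\end{equation}
The lower bound also holds for a Zipf layer. For the upper bound there, let $T=\{c>R\}$ and note that
$D(n)\le\max_{S\subset\{1,\dots,R\}}[l(S)-r(S)]+l(T)$. Treating the $n$ pairs of samples independently gives
\begin{equation}
\E\,e^{\theta D(n)}\le2^R\big[e^{f(\theta)}+e^\theta p(T)\big]^n .
\label{tail}
\end{equation}
Choosing $R$ large, this is at most $2^Re^{n[f(\theta)+\delta]}$, for any given $\delta>0$.

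Put $\psi=\log\mu(|\lambda|)\ge0$. Equation~\eqref{MGF} gives $\frac12\E e^{\psi N_k}\le G(\lambda|t)\le\E e^{\psi N_k}$. Apply the above bounds to $N_k,N_{k-1},\dots,N_1$ in turn. Each $f_j$ is continuous and nonnegative, so letting $\delta\to0$ proves Eq.~\eqref{F}. If all layers are finite, with $d_j$ colours, Eq.~\eqref{sandwich} gives the uniform estimate
\begin{equation}
\tfrac12\,e^{tF(\lambda)}\le G(\lambda|t)\le2^{d_1+\dots+d_k}\,e^{tF(\lambda)}\qquad(\lambda\in\mathbb R).
\label{uniform}
\end{equation}

Since $f_j(\theta)=\varDelta_j^2\theta^2[1+O(\theta^2)]$, we have
\begin{equation}
F(\lambda)=(\varDelta_*\psi)^{2^k}\big[1+O(\psi^2)\big],\qquad \psi=|\lambda|\,\E\xi+\tfrac12\sigma^2\lambda^2+O(|\lambda|^3).
\label{small}
\end{equation}
This gives Eq.~\eqref{crit}. It also shows that $F$ is differentiable at $0$, and $F$ is smooth elsewhere. The G\"artner--Ellis theorem~\cite{DZ} states that a limiting scaled cumulant generating function which is finite and differentiable on $\mathbb R$ yields a large deviation principle, with its Legendre transform as rate function. It therefore applies to $J(t)/t$.

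Finally, take finite layers and a neutral state, so that $z=2^k$. Equation~\eqref{small} reads $F(\lambda)=(\kappa\lambda)^{2z}[1+o(1)]$. With $v$ as in Eq.~\eqref{MD}, we have $0<v<\zeta$ and $1+2z(v-\zeta)=v$. Equation~\eqref{uniform} then gives
\begin{equation}
t^{-v}\log G\big(\eta\,t^{v-\zeta}\,\big|\,t\big)\to(\kappa\eta)^{2z}\qquad(\eta\in\mathbb R).
\end{equation}
The Legendre transform of this function is $I(y)$, which proves Eq.~\eqref{MD}.

\section{The word automaton}
\label{sec:words}

The first layer still moves freely, so each tag moves rigidly with its letter and can be read from the configuration at any time. This makes the rule autonomous and reversible. Given the first layer, each gate acts on the higher layers as a weight-preserving bijection, so the product states are stationary. A comparison stops at the first mismatch or the first $0$. It goes beyond $n$ letters with probability at most $(u_1^2+u_2^2)^n$. Property (P) holds with tags as the first-layer colours. By Secs.~\ref{sec:exact} and \ref{sec:iter}, it remains only to prove (H$_1$).

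Successive words on a sublattice are independent, with $p(w)=u_0\prod_iu_{w_i}$. Let $\gamma_i=-\log u_i$, and let $\mathcal N(x)$ count the words with $p(w)\ge u_0e^{-x}$. Splitting off the first letter gives
\begin{equation}
\mathcal N(x)=\mathbf 1[x\ge0]+\mathcal N(x-\gamma_1)+\mathcal N(x-\gamma_2).
\end{equation}
By Eq.~\eqref{words}, $e^{-ax}\mathcal N(x)$ solves a renewal equation with source $e^{-ax}\mathbf 1[x\ge0]$ and step law $u_1^a\delta_{\gamma_1}+u_2^a\delta_{\gamma_2}$. This law is non-arithmetic by assumption, and the source is directly Riemann integrable. The renewal theorem~\cite{Feller} gives
\begin{equation}
e^{-ax}\mathcal N(x)\to\big[a\,(u_1^a\gamma_1+u_2^a\gamma_2)\big]^{-1}.
\end{equation}
Ranking the words by probability, we obtain $c^{1/a}p(c)\to A$ for some $A>0$. Also $a<1$, since $u_1+u_2<1$. The words therefore have a Zipf law.

Let $B$ and $B'$ be the numbers of zeros among the $t$ right-movers and the $t$ left-movers that cross the cut. They are binomial with parameters $(t,u_0)$. The crossing tags are the first $B$ words of one independent sequence, the first $B'$ words of another, and blanks. Compare these with the first $n=\lfloor u_0t\rfloor$ words of each sequence. The triangle inequality gives
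\begin{equation}
|N_1-D(n)|\le|B-n|+|B'-n| .
\end{equation}
The right side, divided by $\sqrt t$, has bounded exponential moments. As $a>1/2$, Eq.~\eqref{one} and the Cauchy--Schwarz inequality prove (H$_1$). The amplitude $V_1$ is $u_0^a$ times the constant in Eq.~\eqref{Vzipf}.

To realize a given $a\in(1/2,1)$, take $u_1=s^{1/a}$ and $u_2=(1-s)^{1/a}$, with $s\in(0,1)$ and $\log s/\log(1-s)$ irrational.

\section{The quantum chain}
\label{sec:quantum}

Work on the open chain of $2L$ sites. The initial density matrix is diagonal, so the two measurements give the charge transfer between configurations $X$ and $X'$ drawn with probability $\mathbb P(X)\,|\langle X'|e^{-iHt}|X\rangle|^2$.

By (P), $H$ conserves all words $w^j_c$. For fixed words, configurations are labelled by their first layer, and $H$ acts on this label as the XX Hamiltonian $\sum_\ell(\sigma^+_\ell\sigma^-_{\ell+1}+\text{h.c.})$. The transition probabilities thus depend only on the first layer. Both facts isolated at the end of Sec.~\ref{sec:exact} hold, and $N_1=|J^1|$, where $J^1$ is now the particle transfer of the XX chain at filling $\rho=\rho_1$.

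Let $U=e^{-iht}$ be the one-particle propagator, with $h$ the adjacency matrix of the chain. Let $P$ project on the right half, and put $P'=U^\dagger PU$. The free-fermion counting formula~\cite{LL} reads
\begin{equation}
\E\,e^{\theta J^1}=\det\big[1-\rho+\rho\,e^{\theta P'}e^{-\theta P}\big].
\end{equation}
Both projectors have rank $L$. By Jordan's lemma the space splits into $L$ invariant planes, in each of which they project on two lines at some angle $\phi_i$. The numbers $T_i=\sin^2\phi_i\in[0,1]$ are the squared singular values of $PU(1-P)$. In the $i$th plane, $e^{\theta P'}e^{-\theta P}$ has determinant $1$ and trace $2+2T_i(\cosh\theta-1)$. Hence
\begin{equation}
\E\,e^{\theta J^1}=\prod_i\big[1+2\varDelta_1^2\,T_i(\cosh\theta-1)\big].
\label{XX}
\end{equation}
In particular $J^1$ is symmetric, as Eq.~\eqref{rep} requires.

The matrix $Ph^n(1-P)$ has rank at most $n$ and norm at most $2^n$, and it does not depend on $L$ for $L>n$. So the Taylor series of $PU(1-P)$ converges in Hilbert--Schmidt norm as $L\to\infty$, and Eq.~\eqref{XX} has a limit of the same form. In that limit, with $\mathsf J_n$ the Bessel functions,
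\begin{equation}
\sum_iT_i=\sum_{n\ge1}n\,\mathsf J_n(2t)^2 .
\end{equation}
Under the probability weights $\mathsf J_n(2t)^2$, $n\in\mathbb Z$, the variable $n/(2t)$ has second moment $1/2$. Its characteristic function is $\mathsf J_0\big(4t\sin\frac{s}{4t}\big)$, which tends to $\mathsf J_0(s)$. It therefore converges to $\cos\phi$, with $\phi$ uniform, and the mean of its positive part tends to $1/\pi$. Thus $\sum_iT_i/t'\to1$, where $t'=2t/\pi$.

Since $0\le T_i\le1$, Eq.~\eqref{XX} now gives $\E\,e^{\theta J^1/\sqrt{t'}}\to e^{\varDelta_1^2\theta^2}$ for all real $\theta$. This is (H$_1$) with $t'$ in place of $t$ and the same amplitude $V_1=\sqrt2\,\varDelta_1|Z|$. The induction of Sec.~\ref{sec:iter} completes the proof.

\end{document}
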